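# A short proof of the Berry–Esseen theorem for products of random matrices under a $2+\delta$ moment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai, Shao, Xiao and Zhang recently proved the Berry–Esseen rate $n^{-\delta/2}$ for strongly irreducible and proximal products of i.i.d. matrices with a moment of order $2+\delta$, where $0<\delta\le1$. We give a short proof of their full theorem, including the case $\delta=1$. We run the walk from two directions with the same matrices and apply a telescoping identity. This yields a scalar recursion for the characteristic function, and Esseen's inequality finishes the proof.

## 1. Introduction

Fix $d\ge2$, a Euclidean norm on $\mathbb R^d$, and $0<\delta\le1$. Let $g_1,g_2,\dots$ be i.i.d. with law $\mu$ on $\mathrm{GL}(d,\mathbb R)$. Put $A_0=I$, $A_n=g_n\cdots g_1$ and $N(g)=\max(\|g\|,\|g^{-1}\|)$. We assume throughout that
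$$\mathbb E\,[\log N(g_1)]^{2+\delta}<\infty$$
and that the closed semigroup generated by the support of $\mu$ is

- *strongly irreducible*: it preserves no finite union of nonzero proper subspaces;
- *proximal*: it contains a matrix with an algebraically simple eigenvalue that is strictly larger in modulus than all the others.

Let $X$ be the projective space of $\mathbb R^d$, and let $\nu$ be the unique $\mu$-stationary probability measure on $X$. Put $\lambda=\lim n^{-1}\mathbb E\log\|A_n\|$ and $\sigma(g,[v])=\log(\|gv\|/\|v\|)$. Let $W_0$ have law $\nu$ and be independent of the matrices. For $x\in X$ and a probability measure $\eta$ on $X$, define
$$S_n^x=\sigma(A_n,x)-n\lambda,\qquad S_n^\eta=\int S_n^y\,\eta(dy),\qquad S_n=S_n^{W_0}.$$
We identify points with Dirac masses, so $S_n^x$ is a special case of $S_n^\eta$. The normalizing variance $s^2=\lim n^{-1}\mathbb E S_n^2$ exists and is positive, by Benoist and Quint [3]. Let $\Phi$ be the standard normal distribution function.

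**Theorem 1.** *There is a constant $C$, depending only on $\mu,\delta,d$ and the norm, with the following property. For every $n\ge1$, every probability measure $\eta$ on $X$, and $Y$ equal to any of*
$$S_n,\qquad S_n^\eta,\qquad \log\|A_n\|-n\lambda,$$
*we have*
$$\sup_{z\in\mathbb R}\Big|\mathbb P\Big(\frac{Y}{s\sqrt n}\le z\Big)-\Phi(z)\Big|\le Cn^{-\delta/2}.$$

When $\eta$ is a Dirac mass or $\eta=\nu$, these are exactly the four bounds of Cai, Shao, Xiao and Zhang [5, Theorem 2.1].

### Previous results

Le Page [12] obtained the rate $n^{-1/2}$ for $S_n^x$ under an exponential moment. Jirak [11] obtained it for $S_n$ under a moment of order greater than $8$. Cuny, Dedecker and Jan [6] proved coupling estimates and slower rates under a $2+\delta$ moment.

Cuny, Dedecker, Merlevède and Peligrad [8] proved the rate $(\log n/n)^{\delta/2}$ under a $2+\delta$ moment and the rate $n^{-1/2}$ under a fourth moment. They asked whether a third moment suffices for the latter. This was proved for $\mathrm{SL}(2,\mathbb C)$ by Dinh, Kaufmann and Wu [9], and for positive matrices by Cuny, Dedecker and Merlevède [7].

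The general case was settled in [5], which contains the only previous proof that I know. That proof censors the cocycle and builds an $m$-dependent martingale approximation. It then estimates the effect of resampling one or two matrices, proves a conditional concentration inequality by recursion over scales, and applies Stein's method. Finally it removes the approximations block by block.

### What is new

The contribution of this note is the proof. Theorem 1 follows directly from the next estimate.

**Proposition 2.** *There are $t_0,C>0$, depending only on $\mu,\delta,d$ and the norm, such that for all $n\ge1$, $|t|\le t_0$, all $\eta$, and $Y=S_n$ or $Y=S_n^\eta$,*
$$\big|\mathbb E e^{itY}-e^{-ns^2t^2/2}\big|\le\frac{C|t|^\delta}{(1+nt^2)^\delta}.$$

The main point is the exact identity (10) below. It expresses the effect of changing the starting direction in terms of the characteristic functions at earlier times. The errors therefore inherit the decay of the characteristic function itself, and for small $t$ they can be absorbed.

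None of the steps of [5] listed above is needed, and neither is a spectral gap. We use no lemma of [5]. We also do not use the coupling estimates of [6] or the regularity of $\nu$ from [3], both of which [5] quotes. The one coupling bound that we need is proved in Section 3 from classical facts.

Several ideas are borrowed. The coupling of two trajectories follows [6], and complete convergence was used in this setting in [3, 6]. The telescoping is in the style of Lindeberg's replacement method, which Rio [14] combined with induction to treat bounded dependent variables. Expansion (14) plays the role of the eigenfunction expansion in the spectral method [12]. The operator norm is compared with an average over directions as in [5, 6], but we average against the uniform measure instead of $\nu$, which makes the comparison elementary.

## 2. Notation and classical facts

Constants $C$, and those implicit in $O(\cdot)$, depend only on $\mu,\delta,d$ and the norm. Let $\mathcal F_j$ be generated by $g_1,\dots,g_j$, and put $W_j=A_jW_0$. The increments of $S_n^x$, $S_n^\eta$ and $S_n$ are
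$$\xi_j^x=\sigma(g_j,A_{j-1}x)-\lambda,\qquad \xi_j^\eta=\int\xi_j^y\,\eta(dy),\qquad \xi_j=\xi_j^{W_0}.$$
Put
$$L_j=1+|\lambda|+\log N(g_j),\qquad T_j=L_1+\dots+L_j.$$
All three increments are bounded in modulus by $L_j$. Moreover $T_j\ge j$ and $\mathbb E L_1^{2+\delta}<\infty$.

Besides the facts used to state the theorem, we quote the following.

**(F) Furstenberg** [4, Part A, Corollary III.3.4]. We have $\lambda=\iint\sigma\,d\mu\,d\nu$, so that $\mathbb E\xi_j=\mathbb E\xi_j^\nu=0$. Also $n^{-1}\mathbb E\,\sigma(A_n,x)\to\lambda$ uniformly in $x\in X$.

**(GR) Guivarc'h–Raugi** [10], [4, Part A, Theorem III.6.1]. The top Lyapunov exponent is simple, that is, $\lim n^{-1}\mathbb E\log\|\wedge^2A_n\|<2\lambda$.

**(BK) Baum–Katz** [2, Theorem 3]. If $V_1,V_2,\dots$ are i.i.d. with $\mathbb E|V_1|^{2+\delta}<\infty$, then for every $\varepsilon>0$,
$$\sum_{n\ge1}n^\delta\,\mathbb P\Big(\sup_{k\ge n}\Big|\frac{V_1+\dots+V_k}{k}-\mathbb EV_1\Big|>\varepsilon\Big)<\infty.$$

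**(AH) Azuma–Hoeffding** [1]. A martingale with $M_0=0$ and increments bounded in modulus by $c$ satisfies $\mathbb P(M_k>k)\le e^{-k/(2c^2)}$.

**(E) Esseen** [13, Chapter V, §1]. There is an absolute constant $c$ such that for every real random variable $Y$ and all $a,t_0>0$,
$$\sup_z|\mathbb P(Y\le az)-\Phi(z)|\le c\int_{-t_0}^{t_0}\big|\mathbb Ee^{itY}-e^{-a^2t^2/2}\big|\frac{dt}{|t|}+\frac{c}{at_0}.$$

## 3. The coupling bound

**Lemma 3.** *We have*
$$K:=\sup_{x,y\in X}\ \mathbb E\sum_{j\ge1}T_j^\delta\,|\xi_j^x-\xi_j^y|<\infty.$$

*Proof.* We show that the summands decay exponentially after a random time that has a moment of order $1+\delta$.

For unit vectors $v,v'$ representing $x,y$, put $\rho(x,y)=\|v\wedge v'\|\le1$. For $x\ne y$,
$$\log\frac{\rho(gx,gy)}{\rho(x,y)}\le\log\|\wedge^2g\|-\sigma(g,x)-\sigma(g,y)\le4\log N(g).\tag{1}$$
Applying this to $g^{-1}$ shows that the left side is also at least $-4\log N(g)$.

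Choose signs so that $\langle v,v'\rangle\ge0$. Then $\|v-v'\|\le\sqrt2\,\rho(x,y)$. Since $\log(\|gv\|/\|gv'\|)\le\|g(v-v')\|/\|gv'\|$, symmetry gives
$$|\sigma(g,x)-\sigma(g,y)|\le\sqrt2\,N(g)^2\rho(x,y).\tag{2}$$

By (1), (F) and (GR), we can fix an integer $m$ such that
$$\mathbb E\log\frac{\rho(A_mx,A_my)}{\rho(x,y)}\le-5\qquad\text{for all }x\ne y.$$
Now fix $x\neq y$ and put
$$\rho_j=\rho(A_jx,A_jy),\qquad Z_k=\log\frac{\rho_{km}}{\rho_{(k-1)m}},\qquad V_k=4(T_{km}-T_{(k-1)m}).$$
The $V_k$ are i.i.d. with a moment of order $2+\delta$. We have $|Z_k|\le V_k$ and $\mathbb E[Z_k\mid\mathcal F_{(k-1)m}]\le-5$.

Choose $b>0$ with $\mathbb E[V_1\mathbf 1_{\{V_1>b\}}]\le1$, and put $Z_k'=Z_k\mathbf 1_{\{V_k\le b\}}$. Then $|Z_k'|\le b$ and $\mathbb E[Z_k'\mid\mathcal F_{(k-1)m}]\le-4$. Let $\Lambda$ be the least positive integer such that, for all $k\ge\Lambda$,
$$\sum_{\ell\le k}Z_\ell'\le-3k,\qquad \sum_{\ell\le k}V_\ell\mathbf 1_{\{V_\ell>b\}}\le2k,\qquad \Big|\sum_{\ell\le k}V_\ell-k\,\mathbb EV_1\Big|\le\frac k4.\tag{3}$$
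Put $\Lambda=\infty$ if there is no such integer.

The event $\{\Lambda>n\}$ says that (3) fails for some $k\ge n$. By (AH), the first inequality fails at $k$ with probability at most $e^{-k/(8b^2)}$. The other two do not involve $x,y$ and are covered by (BK). Hence $\sum_n n^\delta\,\mathbb P(\Lambda>n)\le C$, and so
$$\mathbb E\Lambda^{1+\delta}\le C\tag{4}$$
uniformly in $x,y$.

Let $k\ge\Lambda$. The first two inequalities in (3) give $\rho_{km}\le e^{-k}$. The third, used at $k$ and $k+1$, gives $V_{k+1}\le C+k/2$ and $T_{(k+1)m}\le Ck$. For $km<j\le(k+1)m$, it follows from (2) and (1) that
$$|\xi_j^x-\xi_j^y|\le\sqrt2\,e^{2L_j}\rho_{j-1}\le\sqrt2\,e^{V_{k+1}}\rho_{km}\le Ce^{-k/2}.$$
For $j\le\Lambda m$ we simply use $|\xi_j^x-\xi_j^y|\le2L_j$. Altogether,
$$\sum_{j\ge1}T_j^\delta|\xi_j^x-\xi_j^y|\le2T_{\Lambda m}^{1+\delta}+C\sum_{k\ge1}k^\delta e^{-k/2}\le C\Lambda^{1+\delta}.$$
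Now take expectations and use (4). ∎

Averaging over $y$ gives, for all $x$ and $\eta$,
$$\sum_{j\ge1}j^\delta\,\mathbb E|\xi_j^x-\xi_j^\eta|\le\mathbb E\sum_{j\ge1}T_j^\delta|\xi_j^x-\xi_j^\eta|\le K.\tag{5}$$

We record what this says about the first two moments. Put $\psi_n(x)=\mathbb ES_n^x$, so that $\int\psi_n\,d\nu=0$. Since $\mathbb E\xi_j^\nu=0$, (5) gives $\sum_j j^\delta|\mathbb E\xi_j^x|\le K$. Hence $|\psi_n|\le K$, and $|\psi_{n'}-\psi_n|\le K(n+1)^{-\delta}$ for $n'>n\ge0$.

Write $S_{n+1}=\xi_1+(S_{n+1}-S_1)$. By stationarity and the Markov property,
$$\gamma_n:=\mathbb ES_{n+1}^2-\mathbb ES_n^2=\mathbb E\xi_1^2+2\,\mathbb E[\xi_1\psi_n(W_1)].\tag{6}$$
Thus $|\gamma_{n'}-\gamma_n|\le C(n+1)^{-\delta}$ for $n'>n$, and $\gamma_n$ converges. Its Cesàro means are $\mathbb ES_n^2/n$, so its limit is $s^2$. Therefore
$$|\gamma_n-s^2|\le C(n+1)^{-\delta}.\tag{7}$$

## 4. Proof of Proposition 2

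By complex conjugation it suffices to consider $t>0$. Fix $0<t\le1$ and put
$$u_n(\eta)=\mathbb Ee^{itS_n^\eta},\qquad \varphi_n=\mathbb Ee^{itS_n}=\int u_n(x)\,\nu(dx),$$
$$q=e^{-s^2t^2/2},\qquad w_n=(1+nt^2)^{-\delta}.$$
Since $1+nt^2\le(1+jt^2)(1+(n-j)t^2)$, we have
$$w_{n-j}\le(1+jt^2)^\delta w_n\qquad(0\le j\le n).\tag{8}$$

Fix an integer $n_0\geq1$, and let $B$ be the smallest number such that
$$|u_n(x)|\le Bw_n\qquad\text{for all }x\in X,\ 0\le n\le n_0.\tag{9}$$
It is finite because $|u_n|\le1$. Note that $|\varphi_n|\le Bw_n$ too. From now on $0\le n\le n_0$. No constant below depends on $t$, $n_0$ or $B$. We bound $B$ in Step 4.

### Step 1. Changing the starting point

Fix $x$ and $\eta$, and put
$$\Delta_j=\xi_j^x-\xi_j^\eta,\qquad D_j=e^{it(S_{j-1}^\eta+\xi_j^x)}-e^{itS_j^\eta}.$$
The sums $H_j=S_j^\eta+(S_n^x-S_j^x)$ run from $H_0=S_n^x$ to $H_n=S_n^\eta$, and
$$e^{itH_{j-1}}-e^{itH_j}=D_j\,e^{it(S_n^x-S_j^x)}.$$
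Here $D_j$ is $\mathcal F_j$-measurable, and the last factor has conditional expectation $u_{n-j}(A_jx)$ given $\mathcal F_j$. Taking expectations and summing over $j$ gives
$$\boxed{\,u_n(x)-u_n(\eta)=\sum_{j=1}^n\mathbb E\big[D_j\,u_{n-j}(A_jx)\big].\,}\tag{10}$$

The variable $D_j$ is the integral of $\theta\mapsto it\,e^{it\theta}$ over an interval of signed length $\Delta_j$ contained in $[-T_j,T_j]$. Hence
$$|D_j|\le t|\Delta_j|,\qquad |D_j-it\Delta_j|\le t|\Delta_j|\min(2,tT_j).\tag{11}$$

By (8), $w_{n-j}\le2j^\delta w_n$ for $j\ge1$. So (9), (10), (11) and (5) give
$$|u_n(x)-u_n(\eta)|\le2Btw_n\sum_{j\ge1}j^\delta\,\mathbb E|\Delta_j|\le2KBtw_n.$$
Integrating in $x$ against $\nu$, we obtain
$$|u_n(\eta)-\varphi_n|\le2KBtw_n\qquad\text{for every }\eta.\tag{12}$$

### Step 2. The first-order term

For $1\le j\le n$, the Markov property and the fact that $W_j$ has law $\nu$ give
$$\varphi_n-\varphi_{n-j}=\mathbb E\big[(e^{itS_j}-1)\,u_{n-j}(W_j)\big].\tag{13}$$
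We have $\mathbb E|e^{itS_j}-1|\le\min(2,tj\,\mathbb EL_1)$ and $t\le\min(1,tj)$. Combining (13) with (9), and with (12) at time $n-j$, we get
$$\sup_{y\in X}|u_{n-j}(y)-\varphi_n|\le CB\min(1,tj)\,w_{n-j}.$$

We use this to approximate each term of (10). By (9), (11) and $j\le T_j$,
$$\begin{aligned}
\big|D_ju_{n-j}(A_jx)-it\Delta_j\varphi_n\big|
&\le|D_j-it\Delta_j|\,|u_{n-j}(A_jx)|+t|\Delta_j|\,|u_{n-j}(A_jx)-\varphi_n|\\
&\le CBt\,|\Delta_j|\min(1,tT_j)\,w_{n-j}\\
&\le CBt^{1+\delta}w_n\,T_j^\delta|\Delta_j|.
\end{aligned}$$
The last line uses $w_{n-j}\le(1+tT_j)^\delta w_n$, which follows from (8), and the inequality $\min(1,a)(1+a)^\delta\le2a^\delta$ for $a\ge0$.

Take $\eta$ to be a point $y$, take expectations, and sum over $j$. By (10) and Lemma 3,
$$u_n(x)-u_n(y)=it\varphi_n\big(\psi_n(x)-\psi_n(y)\big)+O(Bt^{1+\delta}w_n).$$
Integrating in $y$ against $\nu$ gives, uniformly in $x$,
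$$u_n(x)=\varphi_n\big(1+it\psi_n(x)\big)+O(Bt^{1+\delta}w_n).\tag{14}$$

### Step 3. A scalar recursion

Let $n<n_0$. Apply (13) at time $n+1$ with $j=1$, and insert (14). Since $\mathbb E|e^{it\xi_1}-1|\le Ct$,
$$\varphi_{n+1}-\varphi_n=\varphi_n\,\mathbb E\big[(e^{it\xi_1}-1)(1+it\psi_n(W_1))\big]+O(Bt^{2+\delta}w_n).$$

For real $a$ we have $|e^{ia}-1-ia+a^2/2|\le|a|^{2+\delta}$ and $|e^{ia}-1-ia|\le a^2$. Since $\mathbb E\xi_1=0$ and $|\psi_n|\le K$, the last expectation equals
$$-\frac{t^2}{2}\mathbb E\xi_1^2-t^2\,\mathbb E[\xi_1\psi_n(W_1)]+O(t^{2+\delta})=-\frac{t^2\gamma_n}{2}+O(t^{2+\delta}),$$
by (6). Using (7), $|\varphi_n|\le Bw_n$ and $q=1-s^2t^2/2+O(t^4)$, we conclude that
$$\varphi_{n+1}=q\varphi_n+r_n,\qquad |r_n|\le CBt^2\big(t^\delta+(n+1)^{-\delta}\big)w_n.\tag{15}$$

### Step 4. Solving the recursion and bounding $B$

Since $\varphi_0=1$, (15) gives
$$\varphi_n-q^n=\sum_{j=1}^nq^{j-1}r_{n-j}.$$
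As $s>0$, the function $(1+a)e^{-s^2a/4}$ is bounded on $[0,\infty)$. Also $q^{-1}\le e^{s^2/2}$. Hence (8) gives
$$q^{j-1}w_{n-j}\le Cq^{j/2}w_n.$$
The factor $(n-j+1)^{-\delta}$ is always at most $1$, and it exceeds $t^\delta$ for at most $1/t$ values of $j$. Finally, $\sum_{j\ge1}q^{j/2}\le4/(s^2t^2)$. Therefore
$$|\varphi_n-q^n|\le CBt^2w_n\Big(t^\delta\sum_{j\ge1}q^{j/2}+\frac1t\Big)\le CBt^\delta w_n.$$
Together with (12), this yields a constant $C_1$ such that, for all $\eta$ and $n\le n_0$,
$$|\varphi_n-q^n|+|u_n(\eta)-q^n|\le C_1Bt^\delta w_n.\tag{16}$$

There is also a constant $C_2$ with $q^n\le C_2w_n$. Taking $\eta=x$ in (16) gives $|u_n(x)|\le(C_2+C_1Bt^\delta)w_n$ for all $x$ and $n\le n_0$. By the minimality of $B$,
$$B\le C_2+C_1Bt^\delta.$$
Choose $t_0\in(0,1]$ with $C_1t_0^\delta\le1/2$. For $t\le t_0$ we obtain $B\le2C_2$, whatever the value of $n_0$. Substituting this into (16) proves Proposition 2. ∎

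## 5. Proof of Theorem 1

Let $Y=S_n$ or $Y=S_n^\eta$. Apply (E) with $a=s\sqrt n$, use Proposition 2, and substitute $\theta=t\sqrt n$:
$$\begin{aligned}
\sup_z\Big|\mathbb P\Big(\frac Y{s\sqrt n}\le z\Big)-\Phi(z)\Big|
&\le C\int_0^{t_0}\frac{t^{\delta-1}\,dt}{(1+nt^2)^\delta}+\frac C{\sqrt n}\\
&\le Cn^{-\delta/2}\int_0^\infty\frac{\theta^{\delta-1}\,d\theta}{(1+\theta^2)^\delta}+\frac C{\sqrt n}.
\end{aligned}$$
The last integrand is at most $\min(\theta^{\delta-1},\theta^{-\delta-1})$, so the integral is finite. Since $\delta\le1$, the right side is at most $Cn^{-\delta/2}$.

It remains to treat the operator norm. Let $U$ be uniform on the unit sphere, and let $\eta$ be the law of $[U]$. Given $g$, let $v$ be a unit eigenvector of $g^*g$ for its largest eigenvalue $\|g\|^2$. Then
$$\|g\|\,|\langle U,v\rangle|\le\|gU\|\le\|g\|.$$
Taking logarithms and averaging over $U$ gives
$$0\le\log\|g\|-\int\sigma(g,y)\,\eta(dy)\le c_d:=-\mathbb E\log|\langle U,v\rangle|.$$
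By rotation invariance, $c_d$ depends only on $d$. It is finite because $\langle U,v\rangle$ has a bounded density near $0$.

Thus $\log\|A_n\|-n\lambda$ differs from $S_n^\eta$ by at most $c_d$. Since $\Phi$ is $1$-Lipschitz, the bound for $S_n^\eta$ transfers to $\log\|A_n\|-n\lambda$ with an additional error of at most $c_d/(s\sqrt n)$. ∎

## 6. Remarks

**Other norms.** Replacing the Euclidean norm by any vector norm, or the operator norm by any matrix norm, changes $Y$ by a bounded amount. The last step above therefore extends Theorem 1 to all norms, as in [5].

**Iterated random maps.** Section 4 uses no linear algebra. Let $g_j$ be i.i.d. random maps acting measurably on a space $X$, with a stationary law $\nu$. Let $\xi_j^x=f(g_j,A_{j-1}x)$, where $f$ is measurable and has mean zero under $\mu\otimes\nu$. Suppose that $|f(g,x)|\le L(g)$, with $L\ge1$ and $\mathbb EL(g_1)^{2+\delta}<\infty$, and that
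$$\sup_{x,y}\sum_{j\ge1}j^\delta\,\mathbb E|\xi_j^x-\xi_j^y|<\infty.\tag{17}$$
If $s>0$, then Proposition 2 and the resulting bounds for $S_n$ and $S_n^\eta$ still hold.

Indeed, only Lemma 3 needs checking, with $L_j=L(g_j)$. Put $c=\mathbb EL_1+1$, and let $\Lambda$ be the least positive integer such that $T_j\le cj$ for all $j\ge\Lambda$. Then $\mathbb E\Lambda^{1+\delta}<\infty$ by (BK), and
$$\sum_{j\ge1}T_j^\delta|\xi_j^x-\xi_j^y|\le2(c\Lambda)^{1+\delta}+c^\delta\sum_{j\ge1}j^\delta|\xi_j^x-\xi_j^y|.$$
For matrices, (17) follows from [6, Proposition 3]. A reader willing to quote that result, as [5] does, can replace the proof of Lemma 3 by this paragraph.
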